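# A (1+ε)-Approximation for Continuous Dynamic Time Warping in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous dynamic time warping (CDTW), or the integral Fréchet distance, minimizes the integral of the distance between two curves over all monotone matchings. For planar polygonal curves with $n$ segments, the best known polynomial-time algorithm gives a $(5+\varepsilon)$-approximation in time $O(n^5/\sqrt\varepsilon)$. We give a deterministic $(1+\varepsilon)$-approximation in time $\tilde O(dn^2/\varepsilon)$ in Euclidean $\mathbb R^d$, with no dependence on the segment lengths. The time is near-linear if at least one curve is $c$-packed. We also prove a quadratic conditional lower bound for high-precision computation.

## 1. Introduction

Let $P:[0,p]\to\mathbb R^d$ and $Q:[0,q]\to\mathbb R^d$ be polygonal curves with $n$ and $m$ segments, parametrized by arc length. Put $N=n+m$, $\Omega=[0,p]\times[0,q]$ and $h(x,y)=\|P(x)-Q(y)\|$. The standard definition of CDTW [2–6] is
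$$\mathrm{cdtw}(P,Q)=\min_\gamma\int_\gamma h\,(dx+dy),$$
where $\gamma$ ranges over the monotone paths in $\Omega$ from $(0,0)$ to $(p,q)$.

### Previous results

| Setting | Factor | Time | Source |
|---|---|---|---|
| $\mathbb R^1$ | exact | $O(N^5)$ | Buchin, Nusser, Wong [4] |
| Euclidean plane | $1+\varepsilon$ | $O(\zeta^4N^4\varepsilon^{-2}\log(\zeta N/\varepsilon))$ | Maheshwari, Sack, Scheffer [3] |
| Plane, $\ell_1$ norm | $5$ | $O(N^5)$ | Buchin, Buchin, Swiadek, Wong [6] |
| Plane, any fixed norm | $5+\varepsilon$ | $O(N^5/\sqrt\varepsilon)$ | [6] |

Here $\zeta$ is the largest ratio of two segment lengths, so the second bound is only pseudo-polynomial. Euclidean CDTW cannot be computed exactly by algebraic operations, and the exact algorithm for polygonal norms is not known to run in polynomial time [5]. An approximation scheme without the dependence on $\zeta$ was proposed as a goal in [4], and [6] reached factor $5$.

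Ergür and Khowala [7] give an $\tilde O(N^{19/6}\varepsilon^{-10/3})$-time scheme for piecewise algebraic curves. It concerns a different functional, the squared distance integrated against Euclidean length in $\Omega$, and does not approximate the quantity above.

### New results

A curve is *$c$-packed* ($c\ge1$) if its length inside any ball of radius $r$ is at most $cr$ [8]. Every curve with $n$ segments is $2n$-packed. We count operations on a real RAM with square roots and logarithms. A *$(1+\varepsilon)$-approximation* is a path $\gamma$ and a number $V$ with $\mathrm{cost}(\gamma)\le V\le(1+\varepsilon)\,\mathrm{cdtw}(P,Q)$, where $0<\varepsilon<1$.

**Theorem 1.** Let $P$ be $c_P$-packed and $Q$ be $c_Q$-packed in Euclidean $\mathbb R^d$, and put $\kappa=nc_Q+mc_P$. A $(1+\varepsilon)$-approximation can be computed deterministically in time $O(d\kappa\varepsilon^{-1}\log^3(N/\varepsilon))$. In particular, for **arbitrary** curves the time is
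$$O\big(d\,nm\,\varepsilon^{-1}\log^3(N/\varepsilon)\big).$$
The same bounds hold for every fixed polygonal norm on the plane. With $\varepsilon^{-3}$ in place of $\varepsilon^{-1}$, they hold without the logarithm operation, and for every planar norm that can be evaluated, and minimized over a line, in constant time.

**Theorem 2.** In Euclidean $\mathbb R^d$, if $P$ is $c$-packed for a given $c$ and $Q$ is arbitrary, a $(1+\varepsilon)$-approximation can be computed deterministically in time $O(d(c/\varepsilon)^3N\log^3(N/\varepsilon))$.

Results of this one-sided kind are known for the Fréchet distance [9, 10].

**Theorem 3.** Assuming the Strong Exponential Time Hypothesis (SETH), there is no $\delta>0$ for which CDTW in the Euclidean plane can be approximated within a factor $1+N^{-5}$ in time $O(N^{2-\delta})$.

Theorem 3 does not exclude subquadratic time for constant $\varepsilon$.

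### Method

We use the idea that Agarwal, Fox, Pan and Ying [1] introduced for discrete DTW on well-behaved sequences: cover the table by rectangles of nearly uniform weight, count them by a packing argument, and compute only on their boundaries. The continuous problem presents three obstacles.

1. The number of length scales is unbounded. Section 3 reduces it to $O(\log(N/\varepsilon))$.
2. Two close, nearly parallel segments require very many uniform rectangles. Section 4 stops subdividing once both curves are straight on a rectangle.
3. A boundary is a continuum, and rounding crossing points can violate monotonicity. Sections 5 and 6 round only the cost of a crossing and enforce monotonicity exactly.

## 2. Preliminaries

Points of $\Omega$ are ordered coordinatewise, $\vee$ is the coordinatewise maximum, and $|\cdot|$ is the $\ell_1$ norm. The function $h$ is 1-Lipschitz. A *cell* is the rectangle of $\Omega$ corresponding to one segment of each curve. Put $L=p+q$.

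All paths are monotone and are parametrized by *time* $\tau=x+y$. Thus $\gamma(\tau)=(x(\tau),\tau-x(\tau))$, where $x(\cdot)$ is nondecreasing and 1-Lipschitz. Its cost is $\int h(\gamma(\tau))\,d\tau$. For $s\le t$, let $C(s,t)$ be the minimum cost from $s$ to $t$; it is attained by compactness. Write $\mathrm{OPT}=\mathrm{cdtw}(P,Q)$.

**Clamping.** At time $\tau\in[|s|,|t|]$, the box $[s,t]$ contains the points whose $x$-coordinate lies between
$$\mathrm{lo}(\tau)=\max(x_s,\tau-y_t)\quad\text{and}\quad\mathrm{hi}(\tau)=\min(x_t,\tau-y_s).$$
To *clamp* a path to the box, replace $x(\tau)$ by the median of $\mathrm{lo}(\tau),x(\tau),\mathrm{hi}(\tau)$. All three functions are nondecreasing and 1-Lipschitz, so the result is a path from $s$ to $t$.

**An inequality.** Every affine map $g:[0,1]\to\mathbb R^d$ satisfies
$$\int_0^1\|g\|\ge\|g(0)\|/5.\tag{1}$$
To see this, integrate $\|g(0)\|\le2\|g(t)\|+\|g(2t)\|$ over $t\in[0,1/2]$.

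The next lemma is known in the plane [3, 5].

**Lemma 4.** For the Euclidean norm, or any planar norm, each cell has a line $x=\lambda\tau+\mu$ with $\lambda\in[0,1]$, called its *valley*, whose clamp to any box $[s,t]$ in the cell is an optimal path from $s$ to $t$.

*Proof.* In the cell, $P(x)-Q(\tau-x)=g_0-\tau v+x(u+v)$ for unit vectors $u,v$. It suffices to find a line of the stated form that minimizes the norm of this expression over $x\in\mathbb R$ for every $\tau$. By convexity, its clamp then minimizes $h$ within the box at every time.

The expression equals $g_0+\frac\tau2(u-v)+(x-\frac\tau2)(u+v)$. So $\lambda=1/2$ works if $u=\pm v$. It also works for the Euclidean norm, where $u-v\perp u+v$.

Otherwise $u,v$ form a basis of the plane. The convex function $\lambda\mapsto\|\lambda(u+v)-v\|$ equals $1$ at both $0$ and $1$, so it has a global minimizer $\lambda\in[0,1]$. Put $k=\lambda(u+v)-v$ and write $g_0=\alpha k+\beta(u+v)$. The expression becomes $(\alpha+\tau)k+(\beta+x-\lambda\tau)(u+v)$, whose norm is minimized at $x=\lambda\tau-\beta$. ∎

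The clamped valley has $O(1)$ segments. For Euclidean and fixed polygonal norms, the integral of $h$ along a segment has a closed form. So within a cell, $C(s,t)$ takes $O(d)$ time to compute. The other cases of Theorem 1 are treated at the end of Section 6.

## 3. Removing the dependence on segment lengths

**Lemma 5.** Every optimal path satisfies $|x(\tau)-\tau/2|\le D_0:=2N\sqrt{\mathrm{OPT}}$ at all times.

*Proof.* Let $H$ be the smaller of $L$ and the maximum of $h$ on the path. Some subpath of duration $H/2$ starts or ends where $h$ is maximal, and $h\ge H/2$ on it. Hence $H\le2\sqrt{\mathrm{OPT}}$.

Any prefix of the path splits into at most $N$ pieces, each inside a cell. The increments over one piece satisfy
$$|\Delta x-\Delta y|=\big|\|\Delta P\|-\|\Delta Q\|\big|\le\|\Delta P-\Delta Q\|\le2H,$$
because $\|\Delta P-\Delta Q\|$ is at most $L$ and at most twice the maximum of $h$ on the path. Thus $|x-\tau/2|=|x-y|/2\le NH$. ∎

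The *lockstep path* follows the diagonal $x=y$ until one curve ends, and then follows the boundary of $\Omega$ to $(p,q)$. Cut it at the vertices of the curves into at most $N$ straight pieces, each inside a cell. Let $U$ be the sum of $C(s,t)$ over the endpoint pairs $(s,t)$ of the pieces. Computing $U$ takes $O(dN)$ time.

**Lemma 6.** $\mathrm{OPT}\le U\le49N^3\,\mathrm{OPT}$.

*Proof.* The first inequality holds because $U$ is the cost of a path.

For the second, clamp an optimal path to the box of each piece. At each time, the lockstep $x$-coordinate is the feasible value closest to $\tau/2$, so it is within $D_0$ of the optimal one. The lockstep point lies in the box. Clamping therefore changes $x$ by at most $D_0$, and $h$ by at most $2D_0$.

On a diagonal piece, $\mathrm{lo}=(\tau-\rho)/2$ and $\mathrm{hi}=(\tau+\rho)/2$, where $\rho$ is the time to the nearer end of the piece. So nothing changes when $\rho\ge2D_0$. The boundary part has duration $|p-q|\le2D_0$. Therefore
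$$U\le\mathrm{OPT}+2D_0(4N+2)D_0\le49N^3\,\mathrm{OPT}.\qquad∎$$

If $U=0$ we are done. Otherwise put $D=2N\sqrt U\ge D_0$. For each diagonal piece with time interval $[\tau_1,\tau_2]$ longer than $14D$, call $[\tau_1+7D,\tau_2-7D]$ its *core*.

**Lemma 7.** Some optimal path follows the valley of the corresponding cell throughout every core.

*Proof.* Take an optimal path $\gamma$ and a piece with a core. By Lemma 5, the points $s=\gamma(\tau_1+2D)$ and $t=\gamma(\tau_2-2D)$ lie in the cell of the piece. Replace the subpath between them by the valley clamped to $[s,t]$. The new path is optimal, so it also satisfies $|x(\tau)-\tau/2|\le D$.

Both coordinates of $s$ are at most $|s|/2+D$, and both coordinates of $t$ are at least $|t|/2-D$. For $\tau$ in the core, this gives $\mathrm{lo}(\tau)\le\tau/2-3D/2$ and $\mathrm{hi}(\tau)\ge\tau/2+3D/2$. The median is therefore neither lo nor hi, and it equals the valley. Repeat for every core. ∎

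Removing the cores leaves at most $N+1$ independent instances on subcurves, with known endpoints. Their durations $L_j$ sum to at most $14DN+2D\le15ND$. Each vertex is interior to at most one instance. With $\theta=U/(49N^3\cdot15ND)$, we have
$$\theta\sum_jL_j\le\mathrm{OPT},\qquad L_j/\theta=O(N^7).\tag{2}$$

Use the weight $w=h+\theta$ in each instance. This adds exactly $\theta L_j$ to the cost of every path. Suppose we approximate each instance within $1+O(\varepsilon)$ for the weight $w$, subtract $\theta L_j$, and add the costs of the cores. By (2), the result is a $(1+O(\varepsilon))$-approximation of the original instance.

**Conventions for Sections 4–7.** We fix one instance and reuse the symbols $P,Q,\Omega,p,q,L,\mathrm{OPT}$ for it. We write $C_w(s,t)=C(s,t)+\theta|t-s|$ and $\ell=\log(N/\varepsilon)$, with the original $N$. If its curves have $n'$ and $m'$ interior vertices, put $\kappa'=1+n'c_Q+m'c_P$. These numbers sum to $O(\kappa)$ over all instances. We assume that $\varepsilon$ is below a small absolute constant, and rescale it at the end.

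## 4. The rectangle decomposition

Build a quadtree on $[0,\max(p,q)]^2$, discarding squares that meet $\Omega$ in zero area. A square with side $\sigma$ and lower-left corner $z$ is

- *flat* if $\sigma\le\varepsilon w(z)$;
- *straight* if its intersection with $\Omega$ lies in one cell.

Split every square that is neither. The intersection of a leaf with $\Omega$ is a *room*. Write $\sigma_R$ for the side of the square of room $R$.

If the root is straight, Lemma 4 solves the instance. If it is flat, any path is a $(1+O(\varepsilon))$-approximation. So assume that the root is split. The parent of a room is not flat, so $2\sigma_R>\varepsilon(w(z)-4\sigma_R)$ for all $z\in R$. Hence
$$\varepsilon w(z)/3\le\sigma_R\le L/2\qquad(z\in R).\tag{3}$$

A *wall* is an intersection of two rooms that has positive length. It is a full side of one of them. For an axis-parallel segment $J$, denote its endpoints by $a_J\le b_J$ and its length by $|J|$. Bisect each wall recursively until every part satisfies $|J|\le\varepsilon w(a_J)$. The parts are called *doors*. They satisfy
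$$|J|\le2\varepsilon w(z)\qquad(z\in J).\tag{4}$$

Doors on the left and bottom sides of a room are its *entrances*. Those on the right and top sides are its *exits*. We add the one-point entrance $\{(0,0)\}$ and the one-point exit $\{(p,q)\}$. Let $K_R$ be the number of doors of $R$, and put $K=\sum_RK_R$.

**Lemma 8.** $K_R=O(\ell/\varepsilon)$ for every room, and $K=O(\kappa'\ell^2/\varepsilon)$.

*Proof.* A door produced by a bisection has length at least $\varepsilon w(z)/3$ for each of its points $z$, since its parent was too long. By (3), the same holds for a door that is an entire wall, unless the wall is truncated by $\partial\Omega$. Each side of a room has at most one truncated wall. So
$$K_R\le6+\frac3\varepsilon\int_{\partial R}\frac1w.\tag{5}$$

For a flat room the integral is $O(\varepsilon)$. On a side of a straight room, let $z^*$ minimize $h$. The triangle inequality gives $|z-z^*|\le h(z)+h(z^*)\le2h(z)$. Thus $w(z)\ge\theta+|z-z^*|/2$, and the integral is $O(\ell)$ by (2). This proves the first claim.

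Split squares have $\varepsilon\theta<\sigma\le L$, so they have $O(\ell)$ different sizes. Fix a size $\sigma$. The *class* of a split square with lower-left corner $z$ is the least integer $j\ge0$ with $w(z)\le2^j\sigma$. The square is not flat, so $2^j\le2/\varepsilon$.

The square is not straight, so its interior is crossed by a line $x=v$ or $y=v$ belonging to an interior vertex. Consider the class-$j$ squares crossed by one line $x=v$. Their $y$-ranges in $\Omega$ do not overlap, and all but one have length $\sigma$. The curve $Q$ maps these ranges into the ball of radius $(2^j+2)\sigma$ about $P(v)$. So there are $O(2^jc_Q)$ such squares. Horizontal lines are symmetric, giving $O(2^j\kappa')$ split squares of class $j$.

For $j\le2$, the rooms that are children of these squares contribute $O(\kappa'\ell/\varepsilon)$ to $K$. For $j\ge3$, we have $w\ge2^{j-2}\sigma$ on each such room, so (5) gives $K_R=O(2^{-j}/\varepsilon)$. Each of these classes therefore contributes $O(\kappa'/\varepsilon)$. Sum over the $O(\log(1/\varepsilon))$ classes and the $O(\ell)$ sizes. ∎

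Evaluating $w$ and testing straightness take $O(d+\log N)$ time by binary search. Walls are found by locating neighbors in the quadtree, which has depth $O(\ell)$. The construction thus takes $O(K(d+\ell))$ time.

Order the rooms by visiting quadrants recursively in the order southwest, southeast, northwest, northeast. Every door between two rooms leads from an earlier room to a later one.

## 5. The sequence of doors determines the cost

An *itinerary* is a sequence of doors $J_0=\{(0,0)\},J_1,\dots,J_k=\{(p,q)\}$ in which $J_{i-1}$ is an entrance and $J_i$ is an exit of a room $R_i$. These rooms are distinct, by the ordering above. A *realization* is a sequence $z_0\le\dots\le z_k$ with $z_i\in J_i$. Its cost is
$$W=\sum_{i=1}^kC_w(z_{i-1},z_i).$$

Every path from $(0,0)$ to $(p,q)$ passes through a realization of some itinerary. Indeed, let $z_i$ be its last point in the current room, and choose a door containing $z_i$ on a side through which the path leaves. So the minimum of $W$ is the optimal $w$-cost.

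For $a\le b$ in a room $R$, put $\tilde C_R(a,b)=C_w(a,b)$ if $R$ is straight. Otherwise put $\tilde C_R(a,b)=w_R(|b|-|a|)$, where $w_R$ is the weight at the lower-left corner. For an entrance $I$ and an exit $J$ with $a_I\le b_J$, define the *toll*
$$T(I,J)=\tilde C_R(a_I,b_J)-|J|\,w(a_J).$$
The subtraction compensates for counting each door in both adjacent rooms. Tolls may be negative.

**Lemma 9.** Let $s\in I$ and $t\in J$ with $s\le t$. Put $\alpha=|s-a_I|$, $\beta=|b_J-t|$ and $E=C_w(s,t)+\alpha w(s)+\beta w(t)$. Then
$$|\tilde C_R(a_I,b_J)-E|=O\big(\varepsilon C_w(s,t)+\varepsilon^2w(s)^2+\varepsilon^2w(t)^2\big).$$

*Proof.* Write $a=a_I$ and $b=b_J$.

Suppose $R$ is not straight. Both $\tilde C_R(a,b)$ and $E$ lie between $|b-a|\min_Rw$ and $|b-a|\max_Rw$, so
$$|\tilde C_R(a,b)-E|\le4\sigma_R^2.\tag{6}$$
The room is flat, so $\sigma_R\le2\varepsilon w(s)$ and the claim follows.

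Now suppose $R$ is straight. Going from $a$ to $b$ through $s$ and $t$ gives
$$C_w(a,b)\le E+\alpha^2+\beta^2.\tag{7}$$

For the reverse direction, let $\gamma$ be optimal from $a$ to $b$. Before time $|s|$ it is within $2\alpha$ of $s$, so that part costs at least $\alpha w(s)-2\alpha^2$. Similarly, the part after time $|t|$ costs at least $\beta w(t)-2\beta^2$.

Clamp the remaining part to $[s,t]$. The condition $\gamma(\tau)\ge s$ fails during an initial period of some length $\rho$, and fails by at most $\alpha$. The condition $\gamma(\tau)\le t$ fails during a final period of some length $\rho'$, and fails by at most $\beta$. So clamping adds at most $2\alpha\rho+2\beta\rho'$ to the cost.

Say $I$ is vertical; the horizontal case is symmetric. During the initial period, $\gamma(\tau)$ is within $2\alpha$ of $(\tau-y_s,y_s)$. This point traces a horizontal segment of length $\rho$ in $R$, starting at $s$. By (1), the average of $w$ on that segment is at least $w(s)/5$. Using (4),
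$$C_w(a,b)\ge\rho\,(w(s)/5-2\alpha)\ge\rho\,w(s)/10.$$
Hence $2\alpha\rho\le40\varepsilon C_w(a,b)$. The same bound holds for $2\beta\rho'$. Therefore
$$E\le(1+80\varepsilon)C_w(a,b)+2\alpha^2+2\beta^2.$$
Together with (4) and (7), this proves the lemma. ∎

The next lemma shows that the additive errors sum to only $O(\varepsilon W)$.

**Lemma 10.** Every realization satisfies $\sum_{i=0}^k\varepsilon w(z_i)^2=O(W)$.

*Proof.* Let $\gamma$ be a path of $w$-cost $W$ through the points $z_i$, and put $R_0=R_1$. By (3), $\gamma$ has a subpath $\gamma_i$ of duration $\varepsilon w(z_i)/3$ that starts or ends at $z_i$. On $\gamma_i$, the weight is within a factor $2$ of $w(z_i)$. So $\gamma_i$ costs at least $\varepsilon w(z_i)^2/6$.

Suppose a point $z$ lies on $\gamma_i$. Then the square of $R_i$ has side at least $\varepsilon w(z)/6$ by (3), and it comes within $\varepsilon w(z)$ of $z$. Only $O(1)$ interior-disjoint squares can have both properties. Each point of $\gamma$ thus lies on $O(1)$ of the subpaths, and their total cost is $O(W)$. ∎

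**Proposition 11.** For every itinerary and every realization of it,
$$\sum_{i=1}^kT(J_{i-1},J_i)=(1\pm O(\varepsilon))\,W.$$

*Proof.* Sum Lemma 9 over the rooms. At door $J_i$, the $\beta$-term of the preceding room and the $\alpha$-term of the following room add up to $|J_i|w(z_i)$. The toll subtracts $|J_i|w(a_{J_i})$, leaving an error of at most $|J_i|^2\le4\varepsilon^2w(z_i)^2$. The total error is $O(\varepsilon W+\varepsilon^2\sum_iw(z_i)^2)$, which is $O(\varepsilon W)$ by Lemma 10. ∎

It therefore suffices to find a realizable itinerary of minimum total toll, together with any realization of it. Join consecutive points by Lemma 4 in straight rooms, and by a segment in the other rooms. The resulting path has $w$-cost within a factor $1+O(\varepsilon)$ of the optimum. Multiplying the total toll by a suitable $1+O(\varepsilon)$ gives the required upper estimate of that cost.

## 6. Finding the cheapest realizable itinerary

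We propagate earliest reachable points, as Alt and Godau do for the Fréchet distance [11], and attach costs to them. Boundary values are stored implicitly, an approach also used for run-length encoded DTW [12].

**Proposition 12.** A realizable itinerary of minimum total toll, and a realization of it, can be found in time $O(dK\log K)$.

*Proof.* Each door stores *states* $(z,v)$. A state records that some partial itinerary ending at this door has total toll $v$ and a realization ending at $z$. We maintain the following invariant:

> If a partial itinerary of total toll $v'$ has a realization ending at $z'$, its last door has a state $(z,v)$ with $z\le z'$ and $v\le v'$.

Start with $((0,0),0)$ and process the rooms in order. A state $(z,v)$ on an entrance $I$ gives the state
$$(z\vee a_J,\;v+T(I,J))$$
on each exit $J$ with $z\le b_J$. This preserves the invariant, because $z\vee a_J$ is the least point of $J$ that dominates $z$. There are two kinds of transition.

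- If $z\le a_J$, the new position is $a_J$. We keep only the cheapest such state for $J$, and call it *new*.
- Otherwise the state moves horizontally from the left side to the right side, or vertically from the bottom to the top. We call it *carried*. For an exit on the right, this happens exactly when $y(a_J)<y(z)\le y(b_J)$.

A state is carried to at most one exit, and each door creates at most one new state. So at most $K$ states are ever created. Store the states of each door by position in a balanced search tree. The tree supports split, join, prefix minimum, and adding a constant to all values, each in $O(\log K)$ time.

*New states.* We treat exits on the right side. The top side is symmetric, and the final one-point exit needs only a scan of the entrances.

Let $\mu(I)$ be the least value on entrance $I$, ignoring entrances without states. Order the entrances along the boundary, from the bottom-right corner through the bottom-left corner to the top-left corner. For an exit $J$, the entrances with $b_I\le a_J$ form a prefix, which grows as $J$ moves up. At most one other entrance contains points $z\le a_J$, and one prefix-minimum query handles it.

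It remains to minimize $\mu(I)+T(I,J)$ over this prefix, for every $J$ whose prefix is nonempty. Suppose $I$ precedes $I'$, $J$ is below $J'$, and $b_{I'}\le a_J$. Then
$$T(I,J)+T(I',J')\le T(I,J')+T(I',J).\tag{8}$$
In a room that is not straight, this is an equality. In a straight room, optimal paths from $a_I$ to $b_{J'}$ and from $a_{I'}$ to $b_J$ must meet, because their endpoints interleave on $\partial R$. Exchanging their tails proves (8).

By (8), the first minimizing entrance is a nondecreasing function of $J$. We use the standard search for monotone minima (see [13]): solve the middle exit by a scan, then recurse on the two halves with the corresponding ranges of entrances. This evaluates $O(K_R\log K_R)$ tolls, each in $O(d)$ time.

*Carried states.* Split the trees of the left entrances at the heights of the endpoints of the right exits. This yields $O(K_R)$ pieces. Add $T(I,J)$ to the piece that passes from $I$ to $J$. Join the pieces for each $J$, and insert its new state. Do the same from bottom to top, and discard the remaining pieces. This takes $O(K_R\log K)$ time.

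By the invariant, the state at the final door has the minimum total toll. Each new state records the state and entrance from which it was created. After its creation, a state moves along a single axis-parallel line. Following these records backwards recovers the itinerary and its realization. ∎

**Proof of Theorem 1.** Combine Section 3, Lemma 8, and Propositions 11 and 12. We may assume $c_P\le2n$ and $c_Q\le2m$, so $\log K=O(\ell)$. The total time is $O(d\kappa\ell^3/\varepsilon)$.

It remains to treat the cases where exact integrals are unavailable. For affine $g$ on $[0,1]$, the convex function $\|g\|$ has Lipschitz constant at most $\|g(0)\|+\|g(1)\|\le10\int_0^1\|g\|$, by (1). The trapezoid rule with $O(1/\varepsilon)$ points therefore overestimates its integral by a factor of at most $1+\varepsilon$. Using these estimates changes only the constants in Section 3 and Lemma 9.

Inequality (8) may now fail, so we evaluate all entrance–exit pairs in each room. By Lemma 8, this takes $O((d/\varepsilon)\sum_RK_R^2)=O(d\kappa'\ell^3/\varepsilon^3)$ time per instance. ∎

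## 7. When only one curve is packed

Let $P$ be $c$-packed, and let $\nu$ be the number of segments in the current instance. The numbers $\nu$ sum to $O(N)$. Let $Z(r)$ be the measure of the set of $y$ for which $Q(y)$ is within distance $r$ of an interior vertex of $P$.

**Lemma 13.** $Z(r)=O(c\nu r+\mathrm{OPT}/r)$.

*Proof.* Cut $[0,q]$ into intervals of length $r$. At most $\nu$ of them are incomplete or have a vertex of $Q$ in their interior. Consider any other interval $Y$ that meets the set. Then $Q(Y)$ is a segment within $2r$ of a vertex of $P$.

The cuts divide an optimal path into parts. For at most $100\,\mathrm{OPT}/r^2$ intervals $Y$, the part over $Y$ has $h$-cost at least $r^2/100$.

For each remaining $Y$, that part contains points $(x_1,y_1)$ and $(x_2,y_2)$ with $h<r/25$, with $y_1$ in the first quarter of $Y$ and $y_2$ in the last. So $x_2-x_1\ge r/2-2r/25>r/4$. Moreover, $P([x_1,x_1+r/4])$ lies within $3r$ of the vertex. These parameter intervals of $P$ do not overlap for different $Y$. By packedness, there are at most $12c\nu$ of them. ∎

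**Proof of Theorem 2.** Call a square *critical* if it is neither flat nor straight, but $Q$ is straight on its $y$-range. The other split squares are crossed by the line of a vertex of $Q$. As in Lemma 8, there are $O(c\nu/\varepsilon)$ of those per size.

The $y$-range of a critical square of side $\sigma$ lies in the set measured by $Z(2\sigma/\varepsilon)$. These squares therefore occupy at most $1+Z(2\sigma/\varepsilon)/\sigma$ rows. Each row contains $O(c/\varepsilon)$ squares that are not flat, since $P$ is $c$-packed. Put
$$\sigma^*=\varepsilon\sqrt{\mathrm{OPT}/(c\nu)}.$$
By Lemma 13, for each $\sigma\ge\sigma^*$ there are at most $B=Ac^2\nu/\varepsilon^2$ critical squares, where $A\ge1$ is an absolute constant.

Build the quadtree level by level. If some level has more than $B$ critical squares, *freeze* them and all critical squares on later levels. Frozen squares become rooms, and use the constant-weight formula for $\tilde C_R$. Their sides are less than $\sigma^*$, although the algorithm does not need to know $\sigma^*$.

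*Time.* There are $O(B\ell)$ rooms, and (3)–(5) still hold. On a vertical side of a frozen room, $\int1/w=O(\ell)$ because $Q$ is straight there. On a horizontal side, the set where $w\le r$ has length at most $cr$. Summing over dyadic $r$ gives $\int1/w=O(c\ell)$. Hence $K=O(c^3\nu\ell^2/\varepsilon^3)$, and Proposition 12 gives the stated time.

*Error.* Lemma 10 is unchanged. By (6), each frozen room of side $\sigma$ on an itinerary adds $O(\sigma^2)$ to the error in Proposition 11. Crossing it by a segment also adds $O(\sigma^2)$.

The frozen squares of side $\sigma$ lie in at most $\nu$ columns, and in at most
$$1+Z(2\sigma^*/\varepsilon)/\sigma=O\big(c\nu\sigma^*/(\varepsilon\sigma)\big)$$
rows. The number of them touched by a monotone path is at most a constant times the number of rows plus columns. Summing over the sizes $\sigma<\sigma^*$, the extra error is
$$\sum_\sigma O(c\nu\sigma^*\sigma/\varepsilon)=O\big(c\nu(\sigma^*)^2/\varepsilon\big)=O(\varepsilon\,\mathrm{OPT}).$$
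So Proposition 11 and its consequence still hold. ∎

## 8. Proof of Theorem 3

We reduce from Orthogonal Vectors: given binary vectors $u_1,\dots,u_M$ and $v_1,\dots,v_M$, decide whether $u_i\cdot v_j=0$ for some $i,j$. Under SETH, this cannot be done in time $M^{2-\delta}$ times a polynomial in the dimension [14]. As in reductions for discrete alignment problems [15], we pad one sequence with default elements.

Append a coordinate that is $1$ in every $u_i$ and $0$ in every $v_j$. Let $\Delta$ be the new dimension and $e$ the unit vector of that coordinate. Let $v'_1,\dots,v'_{3M}$ consist of $M$ copies of $e$, then $v_1,\dots,v_M$, then $M$ copies of $e$. Put
$$S=\min_\pi\sum_iu_i\cdot v'_{\pi(i)},$$
where $\pi:[M]\to[3M]$ is strictly increasing. Then $S\le M-1$ if an orthogonal pair exists, and $S=M$ otherwise.

**The curves.** Let $\langle t\rangle$ be the distance from $t$ to $2\mathbb Z$. Define $g$ on $[0,2M]$ as follows. On the *block* $[2i-\frac32,2i-\frac12]$, it consists of $\Delta$ symmetric triangular bumps of base $1/\Delta$, the $k$-th of height $2u_i[k]$. Elsewhere it is zero. Define $f$ on $[0,6M]$ in the same way, with signed heights $1-2v'_j[k]$. For a small $\eta>0$, let
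$$P(x)=(\langle x\rangle,\eta f(x)),\qquad Q(y)=(\langle y\rangle,\eta g(y)).$$
These curves have $N=\Theta(M\Delta)$ segments, and their speeds lie in $[1,1+8\eta^2\Delta^2]$. So $F\le\mathrm{cdtw}(P,Q)\le(1+8\eta^2\Delta^2)F$, where
$$F=\min\int_0^{8M}\sqrt{h_0^2+\eta^2(f(x)-g(y))^2}\;d\tau,\qquad h_0=|\langle x\rangle-\langle y\rangle|.$$
Put $\varphi=x-y$. Along a path, $\varphi$ is a 1-Lipschitz function of $\tau$ that goes from $0$ to $4M$. Also $h_0=\min(\langle\tau\rangle,\langle\varphi\rangle)$. This is immediate for $x,y\in[0,1]$, and extends by reflection and periodicity. Finally, adding the areas of two triangles gives, for every real $s$,
$$\int_{-1}^1\min(\langle s+t\rangle,1-|t|)\,dt=\frac{1+\langle s\rangle^2}{2}.\tag{9}$$

**Upper bound.** An *ideal path* is specified by even integers $0<t_1<\dots<t_{2M}<8M$. Its function $\varphi$ has slope $1$ on the *windows* $[t_j-1,t_j+1]$, and is constant on the remaining *gaps*.

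In the gaps, $h_0=0$. In a window, $y$ is fixed at a point of $\frac12+\mathbb Z$. So each block of $g$ is matched in full to a block of $f$. This defines a strictly increasing map $\pi$, and every such map arises. Since $|2u-(1-2v)|=1+2uv$ for bits $u,v$,
$$\int_{\text{gaps}}|f-g|\,d\tau=M+\frac2\Delta\sum_iu_i\cdot v'_{\pi(i)}.\tag{10}$$

By (9), each window has $\int h_0=1/2$. Within a window, the integrand exceeds $h_0$ by at most $\eta$ on the set where $h_0\le\sqrt\eta$, which has measure $O(\sqrt\eta)$. Elsewhere it exceeds $h_0$ by at most $\eta^{3/2}$. Hence
$$F\le M+\eta(M+2S/\Delta)+O(M\eta^{3/2}).\tag{11}$$

**Lower bound.** Take a path attaining $F$. For $1\le j\le2M$, let $\tau_j$ be the first time at which $\varphi=2j-1$. The windows $[\tau_j-1,\tau_j+1]$ lie in $[0,8M]$ and do not overlap. In the $j$-th window, $\langle\varphi\rangle\ge1-|\tau-\tau_j|$. By (9), that window costs at least $(1+\langle\tau_j\rangle^2)/2$.

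Put $\xi=\sqrt{\eta M}$, which will be small. Comparing with (11), both $\sum_j\langle\tau_j\rangle^2$ and the integral of $h_0$ over the gaps are $O(\xi^2)$. So each $\tau_j$ is within $O(\xi)$ of an even integer $t_j$, and these integers specify an ideal path. Each gap has length either $O(\xi)$ or at least $1/2$.

Suppose $\langle\varphi\rangle=\rho$ somewhere in a gap of length at least $1/2$. Then $\langle\varphi\rangle\ge3\rho/4$ on a subinterval of length $\rho/4$, and $\langle\tau\rangle\ge\rho/16$ on at least half of that subinterval. This contributes $\Omega(\rho^2)$ to $\int h_0$, so $\rho=O(\xi)$.

At the end of the gap that follows $j$ windows, $\varphi\in[2j,2j+1)$. By continuity, $\varphi=2j\pm O(\xi)$ throughout that gap if it is long. Thus, outside a set of times of measure $O(\xi M)$, the gaps of our path and of the ideal path coincide, and the two paths are within $O(\xi)$ of each other there. The functions $f$ and $g$ are bounded and $4\Delta$-Lipschitz. So (10) gives
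$$F\ge M+\eta(M+2S/\Delta)-O(\eta\xi\Delta M).\tag{12}$$

**Conclusion.** Take $\eta=1/(A\Delta^4M^3)$ for a sufficiently large integer constant $A$. The coordinates are then rationals with $O(\log N)$ bits. By (11), (12) and the bound on the speeds,
$$\big|\mathrm{cdtw}(P,Q)-M-\eta M-2\eta S/\Delta\big|\le\eta/(4\Delta).$$
Since $\mathrm{cdtw}(P,Q)=O(M)$, a relative error below a sufficiently small constant multiple of $\Delta^{-5}M^{-4}$ determines the integer $S$. For large $M$, the error $N^{-5}$ is that small. An $O(N^{2-\delta})$-time algorithm would therefore solve Orthogonal Vectors in time $O((M\Delta)^{2-\delta})$, contradicting SETH. ∎
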